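\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\cost}{\operatorname{Cost}}
\newcommand{\subcost}{\operatorname{Sub-Cost}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Cost and treeability are Borel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cost of a countable Borel equivalence relation is a Borel function of the invariant measure. This settles a problem of Kechris and Miller, and shows that no Borel family of pmp equivalence relations has an analytic complete set of members of finite cost. The subgraphing cost is Borel as well, and so are treeability and having geometric dimension at most $n$, for every $n\ge3$. As an application, every countable Borel equivalence relation has one Borel graphing that is almost optimal for all invariant measures at once.
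\end{abstract}

\maketitle

\section{Introduction}

The {\bf\emph{cost}} of a {\bf\emph{probability measure preserving countable Borel equivalence relation (pmp CBER)}} is the least number of edges per point needed to connect its classes. It was defined by Levitt \cite{Levitt}, and Gaboriau \cite{GaboriauCost} made it a central tool of measured group theory. His main theorem says that an acyclic graph, whenever one is available, realizes the cost.

Both cost and treeability are defined by quantifying over all Borel graphs, so the definitions only show that ``the cost is finite'' and ``the relation is treeable'' are analytic conditions. Kechris and Miller \cite[Section~18]{KM} asked whether \emph{cost is a Borel function}. Such questions are also studied in \cite{KechrisSpaces} for the space of subrelations of a fixed relation.

Recent examples show that cost is less tame than had been hoped. It can differ between free actions of one group \cite{OpenAI}, and Bursics, Greb\'ik and Vidny\'anszky \cite{BGV} proved that it cannot always be approached by deleting edges from a given graphing. Their work was motivated by the Kechris--Miller problem, which they restate as follows \cite[Problem~1]{BGV}: \emph{can the members of finite cost in a Borel family form an analytic complete set?} We show that they cannot. We first fix the terminology.

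\medskip

Let $X$ be a standard Borel space, and let $P(X)$ be the standard Borel space of Borel probability measures on $X$. For a CBER $\E$ on $X$, the $\E$-invariant measures form a Borel subset $\Inv(\E)$ of $P(X)$. All graphs below are Borel and locally countable, and we identify a graph with its set of edges. The connectedness relation of a graph $\G$ is denoted by $\E(\G)$.

Let $\E=\E(\G)$ and $\mu\in\Inv(\E)$. The {\bf\emph{cost of a subgraph}} $\HH\subseteq\G$ is
$$\|\HH\|_\mu=\frac12\int_X\deg_\HH(x)\,d\mu .$$
We call $\HH$ {\bf\emph{$\mu$-spanning}} if $\E(\HH)$ and $\E$ agree on a $\mu$-conull set. Following \cite{BGV}, the {\bf\emph{subgraphing cost}} is
$$\subcost_\mu(\G)=\inf\{\|\HH\|_\mu:\HH\subseteq\G\text{ is $\mu$-spanning}\}\in[0,\infty].$$
The {\bf\emph{cost}} $\cost_\mu(\E)$ is the subgraphing cost of the graph that joins every two distinct $\E$-related points. Our main result is the following.

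\begin{theorem}\label{thm:Main}
Let $\G$ be a locally countable Borel graph and $\E=\E(\G)$. Then the maps
$$\mu\mapsto\cost_\mu(\E)\qquad\text{and}\qquad\mu\mapsto\subcost_\mu(\G)$$
from $\Inv(\E)$ to $[0,\infty]$ are Borel.
\end{theorem}

A {\bf\emph{Borel family of pmp CBERs}} $(\E_z,\mu_z)_{z\in Z}$, indexed by a standard Borel space $Z$, consists of a Borel subset of $Z\times X\times X$ whose sections $\E_z$ are CBERs, and a Borel map $z\mapsto\mu_z$ with $\mu_z\in\Inv(\E_z)$.

\begin{corollary}\label{cor:Family}
For every Borel family of pmp CBERs, the map $z\mapsto\cost_{\mu_z}(\E_z)$ is Borel. In particular, $\{z:\cost_{\mu_z}(\E_z)<\infty\}$ is not analytic complete.
\end{corollary}

A CBER $\E$ is {\bf\emph{treeable}} if $\E=\E(\mathcal T)$ for an acyclic Borel graph $\mathcal T$. Gaboriau \cite{GaboriauL2} introduced a version of this notion in higher dimensions. An {\bf\emph{$\E$-complex}} is a Borel simplicial complex on a standard Borel space $V$, together with a countable-to-one Borel map $p:V\to X$ that sends each simplex into a single $\E$-class. We say that $\E$ has {\bf\emph{geometric dimension at most $n$}} if there is an $\E$-complex of dimension at most $n$ whose part over each class is nonempty and contractible. For $\mu\in P(X)$, we say that $\E$ is {\bf\emph{$\mu$-treeable}}, or that $\dim_\mu(\E)\le n$, if the corresponding property holds on some $\E$-invariant $\mu$-conull Borel set. The measures in the next result need not be invariant.

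\begin{theorem}\label{thm:Tree}
Let $\E$ be a CBER on $X$.
\begin{enumerate}
\item[(a)] The set $\{\mu\in P(X):\E\text{ is $\mu$-treeable}\}$ is Borel.
\item[(b)] For every $n\ge3$, the set $\{\mu\in P(X):\dim_\mu(\E)\le n\}$ is Borel.
\end{enumerate}
\end{theorem}

Combining the two theorems with results of Gaboriau \cite{GaboriauCost} and Hjorth \cite{Hjorth} gives the following (see Section~\ref{sec:Proofs}).

\begin{corollary}\label{cor:Attained}
In a Borel family of pmp CBERs, each of the following conditions defines a Borel set of parameters:
\begin{enumerate}
\item[(a)] the relation is treeable almost everywhere;
\item[(b)] the infimum in the definition of its cost is attained;
\item[(c)] it is ergodic and is generated almost everywhere by a free action of $\mathbb F_k$, for a given $1\le k\le\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
Kechris \cite[Theorem~10.13]{KechrisGlobal} proved that cost is upper semicontinuous, hence Borel, on the free actions of a finitely generated group. To treat infinitely generated relations, Tucker-Drob \cite{TD} introduced the \emph{pseudocost}, which measures the price of generating larger and larger finitely generated subrelations. He showed that it equals the cost whenever the cost is finite. What remained was to recognize when the cost is finite, and that is the new part of Theorem~\ref{thm:Main}.
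\end{remark}

Our proofs also produce the graphs, and they do so uniformly in the measure. This leads to a statement about Borel graphs themselves.

\begin{theorem}\label{thm:Uniform}
Let $\G$ be a locally countable Borel graph on $X$ and $\E=\E(\G)$.
\begin{enumerate}
\item[(a)] For every $\epsilon>0$ there is a Borel graph $\HH\subseteq\G$ with $\E(\HH)=\E$ such that
$$\|\HH\|_\mu\le\subcost_\mu(\G)+\epsilon\qquad\text{for all }\mu\in\Inv(\E).$$
\item[(b)] There is an $\E$-invariant Borel set $Y$ such that $\E\restriction Y$ is treeable and, for every $\mu\in\Inv(\E)$, the relation $\E$ is $\mu$-treeable if and only if $\mu(Y)=1$.
\end{enumerate}
In particular, if $\E$ is $\mu$-treeable for every invariant $\mu$, then it is treeable outside a compressible invariant Borel set.
\end{theorem}

\subsection{Outline of the proofs}
In each case we replace the quantifier over Borel graphs by a Cauchy condition on a sequence of bounded problems. A bounded problem is stable under small changes, so it can be tested on a countable family of candidates.

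For Theorem~\ref{thm:Main}, exhaust $\G$ by graphs $\G_n$ of bounded degree. Let $r(n,m)$ be the price of connecting the edges of $\G_m$ when $\G_n$ is given for free. We show in Section~\ref{sec:Formula} that
$$\subcost(\G)<\infty\quad\Longleftrightarrow\quad\lim_{n\to\infty}\ \sup_m\ r(n,m)=0,$$
and that in this case the subgraphing cost is $\sup_m r(0,m)$. The solutions to the individual problems need not be compatible, because we may simply take their union.

For Theorem~\ref{thm:Tree} we cannot take unions, since a union of almost acyclic graphs is usually far from acyclic. We therefore replace a tree by the rule that assigns to each pair of points the path between them (see Section~\ref{sec:Fillings}). Such rules, which we call fillings, make sense in every dimension and have two advantages:
\begin{enumerate}
\item[(A)] a filling that is consistent everywhere can be turned back into a tree, or into a contractible complex (Lemmas~\ref{lem:Tree} and~\ref{lem:Complex});
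\item[(B)] fillings can be composed. The composite is consistent wherever the inner filling is, and it agrees with the outer filling on any simplex that the inner one fills inside a region where the outer one is consistent (Lemma~\ref{lem:Compose}).
\end{enumerate}
By (B), unrelated approximate solutions can be composed into a convergent sequence (see Section~\ref{sec:Criterion}). This step is a measured analogue of the fact that countably generated flat Mittag-Leffler modules are projective \cite{RG}. The higher dimensional part of (A) is the classical construction of Eilenberg and Ganea \cite{EG}, carried out in a Borel way.

\subsection{AI Disclosure}
The results and the text of this paper were produced by an AI system.

\section{A formula for the subgraphing cost}\label{sec:Formula}

We use the following conventions throughout. By the Feldman--Moore theorem, $\E$ is the orbit relation of a Borel action of a countable group $\Gamma=\{\gamma_1,\gamma_2,\dots\}$, where repetitions are allowed. We fix a countable algebra $\mathcal A$ that generates the Borel $\sigma$-algebra of $X$. For any finite Borel measure, every Borel set can be approximated in measure by members of $\mathcal A$. Recall also that $\mu\mapsto\int f\,d\mu$ is Borel on $P(X)$ for every Borel $f:X\to[0,\infty]$.

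Let $\E=\E(\G)$ and $\mu\in\Inv(\E)$. Then $\|\cdot\|_\mu$ is a measure on the edges of $\G$. Set $\G_0=\emptyset$, and for $n\ge1$ let
$$\G_n=\G\cap\{\{x,\gamma_i\cdot x\}:x\in X,\ i\le n\}.$$
These graphs increase to $\G$, and $\G_n$ has degrees at most $2n$. For $\HH\subseteq\G$ and $n,m\ge0$, we complete $\HH$ by the edges of $\G_m$ that $\G_n\cup\HH$ fails to connect:
$$\HH^{n,m}=\HH\cup\{\{x,y\}\in\G_m:(x,y)\notin\E(\G_n\cup\HH)\}.$$
Thus, with no exceptional set,
\begin{equation}\label{eq:Connects}
\E(\G_m)\subseteq\E(\G_n\cup\HH^{n,m}).
\end{equation}
Define
$$r_\mu(n,m)=\inf_{\HH\subseteq\G}\|\HH^{n,m}\|_\mu\qquad\text{and}\qquad r_\mu(n)=\sup_m r_\mu(n,m).$$
Taking $\HH=\emptyset$ shows that $r_\mu(n,m)\le m$. Both quantities are non-increasing in $n$, because $\HH^{n+1,m}\subseteq\HH^{n,m}$.

A subgraph of $\G$ is {\bf\emph{simple}} if it has the form
$$\G\cap\{\{x,\gamma_i\cdot x\}:i\le N,\ x\in A_i\}$$
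for some $N$ and $A_1,\dots,A_N\in\mathcal A$. There are countably many simple subgraphs, and they do not depend on $\mu$.

\begin{lemma}\label{lem:Simple}
The infimum defining $r_\mu(n,m)$ can be taken over simple subgraphs. Consequently, $\mu\mapsto r_\mu(n,m)$ is Borel on $\Inv(\E)$.
\end{lemma}
\begin{proof}
Fix $\HH\subseteq\G$ and $\delta>0$. For $N\ge\max\{n,m\}$, call an edge of $\G_m$ \emph{$N$-good} if its endpoints are joined by a path of length at most $N$ in $\G_n\cup(\HH\cap\G_N)$. Every edge of $\G_m\setminus\HH^{n,m}$, and every edge of $\G_m\cap\HH$, is $N$-good for all large $N$. As $\|\G_m\|_\mu<\infty$, we can fix $N$ such that those among these edges which are not $N$-good have cost less than $\delta$.

For $i\le N$ let $B_i=\{x:\{x,\gamma_i\cdot x\}\in\HH\}$. Given $\delta'>0$, choose $A_i\in\mathcal A$ with $\mu(A_i\triangle B_i)<\delta'$, and let $\mathcal F$ be the simple subgraph defined by $A_1,\dots,A_N$. The graph $\mathcal D=\mathcal F\triangle(\HH\cap\G_N)$ satisfies $\|\mathcal D\|_\mu\le N\delta'$.

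The endpoints of an $N$-good edge are connected in $\G_n\cup\mathcal F$, unless the edge lies within $\G_N$-distance $N$ of an edge of $\mathcal D$. The number of edges of $\G_N$ within that distance of a given edge is bounded by a constant $C_N$. By mass transport, the exceptional edges have cost at most $C_N\|\mathcal D\|_\mu$. Therefore
$$\|\mathcal F^{n,m}\|_\mu\le\|\HH^{n,m}\|_\mu+\delta+(1+C_N)N\delta'.$$
Since $\delta'$ was chosen after $N$, the first claim follows. It exhibits $r_\mu(n,m)$ as an infimum of countably many Borel functions of $\mu$.
\end{proof}

\begin{theorem}\label{thm:Formula}
For every $\mu\in\Inv(\E)$, we have
$$\subcost_\mu(\G)=\begin{cases}r_\mu(0)&\text{if }\lim_n r_\mu(n)=0,\\ \infty&\text{otherwise.}\end{cases}$$
\end{theorem}
\begin{proof}
Let $\HH\subseteq\G$ be $\mu$-spanning. For all $n$ and $m$, the graph $(\HH\setminus\G_n)^{n,m}$ differs from $\HH\setminus\G_n$ by a null set of edges. Hence
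$$r_\mu(n)\le\|\HH\setminus\G_n\|_\mu .$$
For $n=0$ this gives $r_\mu(0)\le\subcost_\mu(\G)$. If $\|\HH\|_\mu<\infty$, then the right-hand side tends to $0$. So finite subgraphing cost implies $r_\mu(n)\to0$.

Conversely, assume that $r_\mu(n)\to0$ and let $\epsilon>0$. Choose $0=n_0<n_1<\dots$ such that
\begin{equation}\label{eq:Levels}
r_\mu(n_k)<\epsilon2^{-k}\qquad(k\ge1).
\end{equation}
By Lemma~\ref{lem:Simple}, there are simple subgraphs $\mathcal F_k$ such that $\HH_k=\mathcal F_k^{\,n_k,n_{k+1}}$ satisfies
\begin{equation}\label{eq:Steps}
\|\HH_k\|_\mu<r_\mu(n_k,n_{k+1})+\epsilon2^{-k}\qquad(k\ge0).
\end{equation}
Put $\HH=\bigcup_{k\ge0}\HH_k$. By \eqref{eq:Connects} and induction on $k$, we have $\E(\G_{n_k})\subseteq\E(\HH)$ for every $k$. Thus $\E(\HH)=\E$ everywhere. Summing \eqref{eq:Steps} and using \eqref{eq:Levels}, we get
$$\|\HH\|_\mu\le r_\mu(0,n_1)+3\epsilon\le r_\mu(0)+3\epsilon .$$
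As $\epsilon$ was arbitrary, the proof is complete.
\end{proof}

\section{Flat fillings}\label{sec:Fillings}

Fix $n\ge1$. An {\bf\emph{$n$-simplex}} is an oriented set of $n+1$ distinct points in one $\E$-class. We treat the cases $n=1$ and $n\ge2$ together, using the following convention.

For $n\ge2$, an {\bf\emph{$n$-chain}} is a finite integer combination of $n$-simplices from one class, with the usual boundary operator $\partial$. For $n=1$ we use the non-commutative version. A \emph{walk} is a nonempty finite sequence of points of one class in which consecutive entries differ. It is \emph{reduced} if it contains no backtrack $(x,y,x)$. A {\bf\emph{$1$-chain}} is a reduced walk, and its boundary is the ordered pair of its endpoints. Reduced walks form a groupoid under concatenation followed by reduction. In both cases, a chain is \emph{supported in} a set $A$ if all its vertices lie in $A$.

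\begin{definition}[Fillings]
An {\bf\emph{$n$-filling}} of $\E$ is a Borel map $\sigma$ that assigns to each $n$-simplex an $n$-chain in the same class with the same boundary, and that turns a change of orientation into inversion. We extend $\sigma$ to a boundary preserving endomorphism of the $n$-chains of each class.

The filling is {\bf\emph{flat on}} a subset $A$ of a class if $\sigma(c)=\sigma(c')$ whenever the chains $c$ and $c'$ are supported in $A$ and have the same boundary. It is {\bf\emph{flat}} if it is flat on every class.
\end{definition}

The identity is a filling, and the composition of two fillings is a filling. Flatness on $A$ depends only on the values of $\sigma$ on the simplices in $A$. It holds as soon as it holds on all finite subsets of $A$.

\begin{lemma}\label{lem:Compose}
Let $\sigma$ and $\tau$ be $n$-fillings and let $A$ be a subset of a class.
\begin{enumerate}
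\item[(a)] If $\tau$ is flat on $A$, then so is $\sigma\circ\tau$.
\item[(b)] If $\sigma$ is flat on $A$, and both a simplex $s$ and the chain $\tau(s)$ are supported in $A$, then $(\sigma\circ\tau)(s)=\sigma(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply $\sigma$ to the equality $\tau(c)=\tau(c')$. For (b), note that $s$ and $\tau(s)$ have the same boundary.
\end{proof}

We now relate flat fillings to trees and complexes. Every choice made in the next two proofs is among countably many possibilities that form a Borel set, so it can be made in a Borel way by the Lusin--Novikov theorem. We fix a Borel linear order on $X$ and use it to orient the simplices.

\begin{lemma}\label{lem:Tree}
A CBER is treeable if and only if it has a flat $1$-filling.
\end{lemma}
\begin{proof}
Given a treeing, let $\sigma(x,y)$ be the path from $x$ to $y$ in the tree. Then $\sigma$ sends every walk to a reduced walk in the tree with the same endpoints. There is only one such walk, so $\sigma$ is flat.

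Conversely, let $\sigma$ be a flat $1$-filling, and let $\sigma(x,x)$ denote the trivial walk at $x$. Then $\sigma(x,y)\sigma(y,z)=\sigma(x,z)$ for all $x,y,z$ in one class. Let $V$ be the standard Borel space of closed reduced walks. If $\ell\in V$ is based at $z$ and $z'\ne z$ is in the class of $z$, join $\ell$ by an edge to
$$\sigma(z',z)\,\ell\,(z,z'),$$
which is based at $z'$. This adjacency is symmetric, and it defines a locally countable Borel graph on $V$.

Fix $x\in X$. The map that sends a closed walk $\ell$ based at $z$ to $\sigma(x,z)\ell$ is a bijection from the closed reduced walks in the class of $x$ onto the reduced walks starting at $x$. Since $\sigma(x,z')\sigma(z',z)=\sigma(x,z)$, it turns adjacency into right multiplication by a single step. Hence the part of $V$ over the class of $x$ is a tree, namely the universal cover of the complete graph on that class.

Identify $X$ with the set of trivial walks in $V$. For every $v\in V\setminus X$, choose an edge from $v$ to a neighbor that is closer to $X$. The chosen edges partition $V$ into subtrees, each containing exactly one point of $X$. Contracting these subtrees, as in \cite[Proposition~3.3]{JKL}, leaves a Borel treeing of $\E$.
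\end{proof}

\begin{lemma}\label{lem:Complex}
Let $n\ge3$. A CBER has geometric dimension at most $n$ if and only if it has a flat $n$-filling.
\end{lemma}
\begin{proof}
We describe the constructions over one class. Let $C_*$ be the integral chain complex of the full simplex on that class. Its reduced homology vanishes.

Suppose first that $\K$ is an $\E$-complex witnessing dimension at most $n$, and let $D_*$ be its chain complex over the class. Let $\psi:D_*\to C_*$ be induced by $p$. Both complexes are acyclic. So we can define, simplex by simplex and by induction on the dimension, a chain map $\varphi:C_*\to D_*$ that sends vertices to vertices, and a chain homotopy $h$ with
$$\psi\varphi-1=\partial h+h\partial .$$
Put $\sigma=\psi\varphi-h\partial$ on $C_n$. Then
$$\partial\sigma=(\psi\varphi-\partial h)\partial=(1+h\partial)\partial=\partial,$$
so $\sigma$ is a filling. If $c\in C_n$ is a cycle, then $\varphi(c)$ is an $n$-cycle in an acyclic complex with no $(n+1)$-simplices. Hence $\varphi(c)=0$ and $\sigma(c)=0$, which shows that $\sigma$ is flat.

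Now let $\sigma$ be a flat $n$-filling. Since $\sigma(c)-c$ is a cycle, we have $\sigma^2=\sigma$. Therefore $C_n=P\oplus Q$, where $P$ is the image and $Q$ is the kernel of $\sigma$. The boundary operator maps $P$ onto the group of $(n-1)$-cycles, because $\partial\sigma=\partial$. It is injective on $P$, because $\partial\sigma(c)=0$ implies $\partial c=0$ and hence $\sigma(c)=0$.

Let $\K_0$ be obtained from the $(n-1)$-skeleton of the full simplex as follows. For every positively oriented $n$-simplex $s$ and every $j\ge1$, attach a new triangulated $(n-1)$-sphere at the least vertex of $s$. The complex $\K_0$ is $(n-2)$-connected, and in particular simply connected. Its top homology is
$$H_{n-1}(\K_0)\cong P_0\oplus\bigoplus_{j\ge1}(P_j\oplus Q_j),$$
where the subscripts index copies of $P$ and $Q$. Define $\theta:\bigoplus_{j\ge0}C_n\to H_{n-1}(\K_0)$ on the $j$-th copy of $C_n$ by
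$$\theta(c,j)=\sigma(c)_j+(c-\sigma(c))_{j+1}.$$
It maps the $j$-th copy of $P$ onto $P_j$ and the $j$-th copy of $Q$ onto $Q_{j+1}$, so it is an isomorphism.

By the Hurewicz theorem and simplicial approximation, each class $\theta(s,j)$ is represented by a simplicial map from a finite triangulation of the $(n-1)$-sphere to $\K_0$. Choose one such map for every positively oriented $s$ and every $j\ge0$, and attach its simplicial mapping cone. The resulting complex has dimension at most $n$ and is simply connected. Its homology groups in degrees $n$ and $n-1$ are the kernel and the cokernel of $\theta$, and its lower reduced homology vanishes. Hence it is contractible. Placing all new vertices associated with $s$ over the least vertex of $s$ makes it an $\E$-complex.
\end{proof}

\section{A local criterion for flat fillings}\label{sec:Criterion}

Fix $n\ge1$ and $\mu\in P(X)$. For $x\in X$, let $B_k(x)=\{\gamma_i\cdot x:i\le k\}$. These finite sets increase to the class of $x$. For an $n$-filling $\tau$, let $\Bad(\tau;k,l,m)$ be the Borel set of those $x$ at which at least one of the following fails:
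\begin{enumerate}
\item[(i)] for every $n$-simplex $s$ in $B_k(x)$, the chain $\tau(s)$ is supported in $B_l(x)$;
\item[(ii)] $\tau$ is flat on $B_m(x)$.
\end{enumerate}
Define
$$b_\mu(k,l,m)=\inf_\tau\ \mu\big(\Bad(\tau;k,l,m)\big).$$
This quantity is non-increasing in $l$.

As in Section~\ref{sec:Formula}, we first reduce to a countable family. Label a positively oriented simplex $x_0<\dots<x_n$ by the pair $(x_0,\mathbf i)$, where $\mathbf i\in\N^n$ lists the least indices with $x_j=\gamma_{i_j}\cdot x_0$. A \emph{code} is a finite sequence of elements of $\Gamma$ if $n=1$, and a finite integer combination of $(n+1)$-tuples from $\Gamma$ if $n\ge2$. We evaluate a code at a point by applying its entries to that point, discarding degeneracies and, if $n=1$, reducing the walk.

A family of Borel maps $f_{\mathbf i}$ from $X$ to the countable set of codes determines a filling. The simplex labeled $(x_0,\mathbf i)$ is sent to the evaluation of $f_{\mathbf i}(x_0)$ at $x_0$ if this chain has the correct boundary, and to itself otherwise. Every filling arises in this way. We call a filling {\bf\emph{simple}} if the maps $f_{\mathbf i}$ can be chosen to have finite range and fibers in $\mathcal A$, with all but finitely many of them constantly equal to the empty code. There are countably many simple fillings.

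\begin{lemma}\label{lem:SimpleFilling}
The infimum defining $b_\mu(k,l,m)$ can be taken over simple fillings. Consequently, $\mu\mapsto b_\mu(k,l,m)$ is Borel on $P(X)$.
\end{lemma}
\begin{proof}
Let $\tau$ be given by the maps $f_{\mathbf i}$, and let $M=\max\{k,m\}$. Conditions (i) and (ii) at $x$ involve only the simplices in $B_M(x)$. The label of such a simplex has the form $(\gamma_j\cdot x,\mathbf i)$, where $j\le M$ and $\mathbf i$ belongs to a finite set $I$ that does not depend on $x$.

Let $\nu=\sum_{j\le M}(\gamma_j)_*\mu$ and $\delta>0$. For each $\mathbf i\in I$, choose a map $f'_{\mathbf i}$ with finite range and fibers in $\mathcal A$ that agrees with $f_{\mathbf i}$ outside a set of $\nu$-measure $\delta/|I|$. Use the empty code for the remaining $\mathbf i$. The resulting simple filling agrees with $\tau$ on all simplices in $B_M(x)$, for all $x$ outside a set of $\mu$-measure at most $\delta$. Both claims follow.
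\end{proof}

\begin{theorem}\label{thm:Criterion}
The relation $\E$ has a flat $n$-filling on some invariant $\mu$-conull Borel set if and only if
\begin{equation}\label{eq:Criterion}
\lim_{l\to\infty}\ \sup_m\ b_\mu(k,l,m)=0\qquad\text{for every }k.
\end{equation}
\end{theorem}
\begin{proof}
Let $\sigma$ be a flat filling on an invariant conull Borel set $Y$, extended by the identity outside $Y$. The set $Y\cap\Bad(\sigma;k,l,m)$ does not depend on $m$, and it decreases to the empty set as $l\to\infty$. This gives \eqref{eq:Criterion}.

Assume \eqref{eq:Criterion}. First choose, for all $k$, numbers $l_k\ge k$ with
\begin{equation}\label{eq:Radii}
\sup_m b_\mu(k,l_k,m)<2^{-k}.
\end{equation}
Only then choose simple fillings $\tau_k$ such that
\begin{equation}\label{eq:Choice}
\mu(W_k)<2^{-k},\qquad\text{where }W_k=\Bad(\tau_k;k,l_k,l_{k+1}).
\end{equation}
Thus $\tau_k$ is usually flat on the region that $\tau_{k+1}$ is going to use. Define
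$$\sigma_k=\tau_1\circ\tau_2\circ\dots\circ\tau_k .$$

Let $x\notin W_k\cup W_{k+1}$. Then $\tau_k$ is flat on $B_{l_{k+1}}(x)$, and so is $\sigma_k$ by Lemma~\ref{lem:Compose}(a). If $s$ is a simplex in $B_{k+1}(x)$, then both $s$ and $\tau_{k+1}(s)$ are supported in $B_{l_{k+1}}(x)$. By Lemma~\ref{lem:Compose}(b),
$$\sigma_{k+1}(s)=\sigma_k(\tau_{k+1}(s))=\sigma_k(s).$$

By the Borel--Cantelli lemma, $\mu$-almost every $x$ belongs to only finitely many $W_k$. Fix such an $x$. For every simplex $s$ in its class, the sequence $\sigma_k(s)$ is eventually constant, and we call its limit $\sigma(s)$. Let $A$ be a finite subset of the class. For large $k$, the maps $\sigma$ and $\sigma_k$ agree on the simplices in $A$, and $\sigma_k$ is flat on $B_{l_{k+1}}(x)\supseteq A$. Hence $\sigma$ is flat on the class of $x$.

Let $Y$ be the union of all classes on which the sequence $\sigma_k$ stabilizes at every simplex and has a flat limit. This set is Borel and invariant, and we have just seen that it is conull. The limit $\sigma$ is a flat filling of $\E\restriction Y$.
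\end{proof}

\section{Proofs of the main results}\label{sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Lemma~\ref{lem:Simple}, each map $\mu\mapsto r_\mu(n)$ is Borel. Theorem~\ref{thm:Formula} then shows that the subgraphing cost is Borel. Applying this to the graph of all pairs of distinct $\E$-related points gives the claim for the cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Tree}]
By Lemma~\ref{lem:Tree} and Theorem~\ref{thm:Criterion}, the relation $\E$ is $\mu$-treeable exactly when \eqref{eq:Criterion} holds for $1$-fillings. For $n\ge3$, Lemma~\ref{lem:Complex} shows in the same way that $\dim_\mu(\E)\le n$ exactly when \eqref{eq:Criterion} holds for $n$-fillings. By Lemma~\ref{lem:SimpleFilling}, these are Borel conditions on $\mu$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:Family} and~\ref{cor:Attained}]
Define a CBER $\E$ on $Z\times X$ by relating $(z,x)$ to $(z,x')$ whenever $(x,x')\in\E_z$. The map $z\mapsto\delta_z\otimes\mu_z$ from $Z$ to $\Inv(\E)$ is Borel. Up to a null set, $(\E,\delta_z\otimes\mu_z)$ is isomorphic to $(\E_z,\mu_z)$. So Corollary~\ref{cor:Family} follows from Theorem~\ref{thm:Main}, and Corollary~\ref{cor:Attained}(a) follows from Theorem~\ref{thm:Tree}.

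An infinite cost is always attained. A finite cost is attained if and only if the relation is treeable almost everywhere \cite[Proposition~I.11 and Th\'eor\`eme~IV.1]{GaboriauCost}. This proves (b).

Finally, the ergodic measures form a Borel subset of $\Inv(\E)$. An ergodic pmp CBER is generated by a free action of $\mathbb F_k$ if and only if it is treeable and has cost $k$; the two directions are due to Gaboriau \cite{GaboriauCost} and Hjorth \cite{Hjorth}. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Uniform}]
If $\Inv(\E)=\emptyset$, take $\HH=\G$ and $Y=\emptyset$. Otherwise we use the uniform ergodic decomposition of Farrell and Varadarajan (see \cite[Section~3]{KM}). It gives an $\E$-invariant Borel map $x\mapsto e_x$ onto the set of ergodic invariant measures such that each ergodic $e$ concentrates on $\{x:e_x=e\}$, and $\mu=\int e_x\,d\mu(x)$ for all $\mu\in\Inv(\E)$.

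(a) Let $e$ be ergodic with $\subcost_e(\G)<\infty$. Run the construction in the proof of Theorem~\ref{thm:Formula} for $e$ and $\epsilon/3$. At each step take the least possible $n_k$ in \eqref{eq:Levels}, and the first possible $\mathcal F_k$ in \eqref{eq:Steps} with respect to a fixed enumeration of the simple subgraphs. By Lemma~\ref{lem:Simple}, these choices are Borel functions of $e$. We obtain a graph $\HH(e)\subseteq\G$ with
$$\E(\HH(e))=\E\qquad\text{and}\qquad\|\HH(e)\|_e\le\subcost_e(\G)+\epsilon .$$
For the remaining ergodic $e$, put $\HH(e)=\G$, which has the same two properties.

Let $\HH$ be the graph that agrees with $\HH(e_x)$ on the class of $x$, for every $x$. It is Borel, and $\E(\HH)=\E$. Let $\mu\in\Inv(\E)$ and let $\mathcal F\subseteq\G$ be $\mu$-spanning. Then $\mathcal F$ is $e_x$-spanning for $\mu$-almost every $x$, and therefore
$$\|\HH\|_\mu=\int\|\HH(e_x)\|_{e_x}\,d\mu(x)\le\int\|\mathcal F\|_{e_x}\,d\mu(x)+\epsilon=\|\mathcal F\|_\mu+\epsilon .$$
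Taking the infimum over $\mathcal F$ proves (a).

(b) By Theorem~\ref{thm:Tree}, the ergodic $e$ for which $\E$ is $e$-treeable form a Borel set. For each such $e$, let $l_k(e)$ and $\tau_k(e)$ be the first numbers and simple $1$-fillings that satisfy \eqref{eq:Radii} and \eqref{eq:Choice}. These are Borel functions of $e$ by Lemma~\ref{lem:SimpleFilling}. For the other ergodic $e$, let $\tau_k(e)$ be the identity.

Let $\tau_k$ be the filling that agrees with $\tau_k(e_x)$ on the class of $x$. Let $Y$ be the union of the classes on which $\tau_1\circ\dots\circ\tau_k$ stabilizes to a flat filling. By Lemma~\ref{lem:Tree}, the relation $\E\restriction Y$ is treeable. In particular, $\E$ is $\mu$-treeable whenever $\mu(Y)=1$.

The proof of Theorem~\ref{thm:Criterion} shows that $e(Y)=1$ whenever $e$ is ergodic and $\E$ is $e$-treeable. If $\mu\in\Inv(\E)$ and $\E$ is $\mu$-treeable, then $\E$ is $e_x$-treeable for $\mu$-almost every $x$, and so $\mu(Y)=1$.

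For the last assertion, suppose that $\E$ is $\mu$-treeable for every invariant $\mu$. Then the restriction of $\E$ to $X\setminus Y$ has no invariant probability measure, so it is compressible by Nadkarni's theorem \cite{Nadkarni}.
\end{proof}

\section{Open problems}

By \cite[Corollary~1]{BGV}, a graphing of a treeable relation need not contain a spanning treeing. Our method does not decide how hard it is to tell whether it does. Composing fillings keeps all walks inside the given graph, but the tree produced by Lemma~\ref{lem:Tree} need not be a subgraph of it.

\begin{problem}
Is there a Borel family of graphings in which the members that contain a spanning subtreeing form an analytic complete set?
\end{problem}

Theorem~\ref{thm:Tree} leaves out dimension two. A flat $2$-filling controls only homology, and we meet the same difficulty as in the Eilenberg--Ganea problem for groups.

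\begin{problem}
Is the set $\{\mu\in P(X):\dim_\mu(\E)\le2\}$ Borel for every CBER $\E$?
\end{problem}

\end{document}
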